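\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{none}[thm]{}
\numberwithin{equation}{thm}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\kb}{{\bar k}}
\newcommand{\DM}{\mathrm{DM}^{\mathrm{eff}}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
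\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\LAlb}{LAlb}
\DeclareMathOperator{\RPic}{RPic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The fields over which the derived Albanese triangle exists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Park defined the derived Albanese of a smooth variety as a truncated double dual in the category of effective Nisnevich motives with integral coefficients. Over an algebraically closed field, he related it to the Albanese scheme by a distinguished triangle. We determine the fields over which this triangle always exists. They are the perfect fields over which all torsors under abelian varieties are trivial and whose absolute Galois group has procyclic Sylow subgroups. Over these fields, which include the finite fields, the truncation is superfluous. Over every other perfect field, the double duals of smooth varieties have homology in arbitrarily negative degrees.
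\end{abstract}
\maketitle

\section{Introduction}

Barbieri-Viale and Kahn \cite{BVK} attach a derived Albanese to a smooth variety $X$ over a perfect field $k$ by dualizing its motive twice. Ayoub and Barbieri-Viale \cite{ABV} extended this to non-geometric motives. These constructions use the \'etale topology or rational coefficients, and they invert the exponential characteristic. Park \cite{Par} gave an integral version in the category $\DM(k)$ of effective Nisnevich motives:
\[
\LAlb(X):=\tau_{\geq 0}DDM(X),\qquad\text{where } D(-):=\uHom(-,\bZ(1)[2]).
\]
His main theorem \cite[Theorem 1.1]{Par} says that for $k$ algebraically closed there is a functorial distinguished triangle
\begin{equation}\label{triangle}
\NS^*(X)[1]\to \LAlb(X)\to \Alb(X)\to \NS^*(X)[2],
\end{equation}
where $\NS^*(X)[1]:=D(\NS(X))$.

This leaves two questions: over which fields does the triangle exist, and does the truncation remove anything? We answer both. Over a general field, $\NS(X)$ is the sheaf of those geometric N\'eron-Severi classes that are represented by line bundles (Definition \ref{NS}). For $k$ algebraically closed it is the constant sheaf used by Park.

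\begin{thm}[proved in \ref{mainproof}]\label{main}
For a perfect field $k$, the following are equivalent.
\begin{enumerate}
\item $H^1(k,A)=0$ for every abelian variety $A$ over $k$, and every Sylow subgroup of $\Gal(\kb/k)$ is procyclic.
\item For every $X\in Sm/k$ there is a distinguished triangle \eqref{triangle}.
\item For every $X\in Sm/k$ the morphism $\LAlb(X)\to DDM(X)$ is an isomorphism.
\item There is an integer $m$ such that $h_i(DDM(X))=0$ for all $X\in Sm/k$ and $i<m$.
\end{enumerate}
If these conditions hold, then \eqref{triangle} can be chosen functorially in $X$.
\end{thm}

Condition (1) holds for algebraically closed fields, for pseudo-finite fields, and, by Lang's theorem, for algebraic extensions of finite fields. Over all of them $\LAlb$ is therefore the restriction of the triangulated functor $DD$. Statement (3) strengthens Park's theorem already when $k=\kb$. The fields $\mathbf{R}$ and $\mathbf{C}((t))$ fail only the first half of (1), which is property WC(0) of \cite{Cla}. A perfect pseudo-algebraically closed field with free Galois group of rank two fails only the second half. Condition (2) fails for every imperfect field (Remark \ref{imperfect}).

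The next theorem says what remains of the triangle over an arbitrary perfect field.

\begin{thm}[proved in \ref{generalproof}]\label{general}
Let $k$ be perfect and $X\in Sm/k$. There is a functorial distinguished triangle
\[
\NS^*(X)[1]\to DDM(X)\to \cA(X)\to \NS^*(X)[2]
\]
with a functorial isomorphism $\tau_{\geq 0}\cA(X)\simeq \Alb(X)$. The negative homology sheaves of $DDM(X)$ and $\cA(X)$ vanish after a finite extension of $k$ depending on $X$.
\end{thm}

\begin{none}
\emph{Outline of the proof.}
Sections 2--5 treat the sufficiency of (1). The main step is to compute $D(G)$ without truncation for a semi-abelian variety $G$. We find a torus torsor $\widetilde G\to G$ whose framed Hilbert schemes have the same units and Picard groups as the products of $G$ with those of a point. The recognition principle of \cite{EHKSY} and a bar resolution then give $DM(\widetilde G)\simeq D(\bZ\oplus G)$. This use of framed Hilbert schemes follows the proof by Bachmann and Elmanto \cite{BE} of Voevodsky's slice conjectures, with a different class of equivalences. The passage to varieties with trivial N\'eron-Severi group comes from \cite{ABV}. Flasque resolutions were applied to tori in $\DM(k)$ by Kahn \cite{Kah2}.

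Section 6 treats necessity. If (1) fails, there are arbitrarily many Brauer classes that can be killed independently by field extensions. A Koszul complex turns them into nonzero higher extensions between the Picard complexes of Severi-Brauer schemes. Section 7 assembles the proofs. No result of \cite{Par} is used.
\end{none}

\begin{none}
\emph{Notation and conventions.}
\begin{enumerate}
\item $k$ is perfect, except in Remark \ref{imperfect}. We write $Sm/k$ for the category of smooth separated $k$-schemes of finite type.
\item $\DM(k)$ is unbounded, has integral coefficients, and carries its usual $\infty$-categorical enhancement. We identify $\bZ(1)[1]$ with $\bG_m$. The functors $h_i$ and $\tau_{\geq 0}$ refer to the homotopy $t$-structure, and $E$ is \emph{connective} if $h_i(E)=0$ for $i<0$.
\item $\Alb(X)$ is the Albanese scheme \cite{Ram}. It is a homotopy invariant sheaf with transfers, see \cite{BVK}. If $X$ is geometrically connected, $\Alb(X)$ is an extension of $\bZ$ by a semi-abelian variety $\Alb^0(X)$, and $X$ maps to the torsor $\Alb^1(X)$.
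\item $A^\vee$ is the dual of an abelian variety $A$, and $\widehat T$ is the character lattice of a torus $T$. Over $\kb$, the map $\mathcal{L}\mapsto\phi_{\mathcal L}$ identifies the N\'eron-Severi group of $A$ with the group of symmetric homomorphisms $A\to A^\vee$ \cite[\S\S 20, 23]{Mum}.
\end{enumerate}
\end{none}

\section{Picard functors}

\begin{none}
For $X\in Sm/k$, set $\RPic(X):=DM(X)$. Its complex of sections over $U$ is $R\Gamma_{Nis}(X\times U,\bG_m)[1]$. The only homology groups of this complex are $\cO^*(X\times U)$ in degree $1$ and $\Pic(X\times U)$ in degree $0$. In particular $\RPic(X)$ is connective.

For a Galois cover $V'\to V$ with finite or profinite group $\Pi$, we will use the exact sequence
\begin{equation}\label{HS}
0\to H^1(\Pi,\cO^*(V'))\to \Pic(V)\to \Pic(V')^\Pi\to H^2(\Pi,\cO^*(V')).
\end{equation}

A presheaf with transfers is \emph{birational} if it inverts dense open immersions. Such a presheaf sends Nisnevich squares to homotopy cartesian squares, so it is a sheaf without higher cohomology.
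\end{none}

\begin{df}\label{NS}
Let $\NS(X_\kb)$ be the group of line bundles on $X_\kb$ modulo algebraic equivalence. It is finitely generated \cite{Kah1}, and we regard it as an \'etale group scheme over $k$. Restricting line bundles to the fibers over $U(\kb)$ gives a morphism of presheaves with transfers from $U\mapsto\Pic(X\times U)$ to this group scheme. Let $\NS(X)$ be its image. Line bundles extend from dense open subsets, so $\NS(X)$ is a birational sheaf. Define $\RPic^0(X)$ by the functorial triangle
\begin{equation}\label{pic0}
\RPic^0(X)\to \RPic(X)\to \NS(X)\to \RPic^0(X)[1].
\end{equation}
The homology groups of its sections over $U$ are $\cO^*(X\times U)$ and the group of line bundles on $X\times U$ that are algebraically trivial on the geometric fibers over $U$. Thus $\RPic^0(X)$ is connective. We set $\cA(X):=D\RPic^0(X)$.
\end{df}

Base change along a finite extension of $k$ is $t$-exact and commutes with $M$, $D$, $\NS$, and $\Alb$.

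\begin{prop}\label{weil}
If $X\in Sm/k$ is geometrically connected, then the morphism $\RPic^0(\Alb^1(X))\to\RPic^0(X)$ is an isomorphism.
\end{prop}
\begin{proof}
The sequence \eqref{HS} for $\kb/k$ remains exact on fiberwise algebraically trivial bundles, so we may assume $k=\kb$. Choose a base point of $X$. Let $a\colon X\to G:=\Alb^0(X)$ be the pointed Albanese morphism, and let $A$ be the maximal abelian quotient of $G$. Let $U$ be smooth, connected, and pointed.

Rosenlicht's lemma gives $\cO^*(X\times U)=\cO^*(U)\oplus \cO^*(X)/k^*$, and the universal property gives $\cO^*(X)/k^*=\Hom(G,\bG_m)$. Weil's theorem on divisorial correspondences \cite[Chapter VI, \S\S 1--2]{Lan} gives
\[
\Pic(X\times U)=\Pic(X)\oplus\Pic(U)\oplus\{\text{pointed morphisms }U\to A^\vee\},
\]
where the last summand consists of pullbacks of the Poincar\'e bundle. (Apply the theorem to normal projective models. Both $A$ and the group of correspondence classes are birational invariants.) Taking curves for $U$, we see that $\Pic^0(X)$ is the image of $\Pic^0(A)$.

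All of this also holds with $G$ in place of $X$. Hence it remains to show that $\Pic^0(G)\to\Pic^0(X)$ is injective. A class in $\Pic^0(G)$ comes from $\Pic^0(A)$, so it underlies a commutative extension $G'$ of $G$ by $\bG_m$. If the class is trivial on $X$, then $a$ lifts to a pointed morphism $X\to G'$. The universal property of $G$ then splits the extension.
\end{proof}

\begin{lem}\label{open}
If $U\subset X$ is a dense open subscheme, then $h_i(DDM(U))\simeq h_i(DDM(X))$ for $i<0$.
\end{lem}
\begin{proof}
The fiber of $\RPic(X)\to\RPic(U)$ is the sheaf sending $V$ to the group of divisors on $X\times V$ supported in $(X-U)\times V$. This sheaf is $M(\Spec K)$, where $K$ is the product of the constant fields of the prime divisors in $X-U$. Hence the cone of $DDM(U)\to DDM(X)$ is $R_{K/k}\bG_m[1]$, which is concentrated in degree $1$.
\end{proof}

\begin{df}
A morphism $f\colon V\to V'$ in $Sm/k$ is a \emph{Picard equivalence} if $\RPic(V')\to\RPic(V)$ is an isomorphism. This means that $f\times\id_U$ induces isomorphisms on $\cO^*$ and $\Pic$ for every $U\in Sm/k$. Picard equivalences are stable under finite products.
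\end{df}

\begin{lem}\label{piceq}
Let $f\colon V\to V'$ be a morphism in $Sm/k$.
\begin{enumerate}
\item If $f$ is a Picard equivalence, then the morphism $\pi_0(V)\to\pi_0(V')$ of \'etale $k$-schemes of components is an isomorphism.
\item If $f$ becomes a Picard equivalence over $\kb$, or after base change along a finite \'etale Galois cover of $V'$, then $f$ is a Picard equivalence.
\item Suppose that $f$ is a morphism over $B\in Sm/k$, and that $V$ and $V'$ are smooth over $B$ with nonempty geometrically connected fibers. If $f$ is a Picard equivalence over a dense open $B^\circ\subset B$, then $f$ is a Picard equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), note that $\cO^*(V_{k'}\times\bG_m)/\cO^*(V_{k'})=H^0(V_{k'},\bZ)$ for every finite extension $k'/k$. Part (2) follows from \eqref{HS} and the five lemma.

For (3), replacing $B$ by $B\times U$ reduces us to comparing $\cO^*$ and $\Pic$. Let $I$ be the set of prime divisors of $B$ contained in $B-B^\circ$. Their preimages are exactly the prime divisors of $V$ outside $V^\circ:=V\times_BB^\circ$. Thus there is an exact sequence
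\[
0\to\cO^*(V)\to\cO^*(V^\circ)\to\bZ^I\to\Pic(V)\to\Pic(V^\circ)\to0.
\]
The same holds for $V'$, and $f$ induces the identity on $\bZ^I$. Apply the five lemma.
\end{proof}

\section{Framed Hilbert schemes}

\begin{none}\label{hilb}
Fix $N\geq1$ and $n\geq0$. Let $H=H_{N,n}$ parametrize the local complete intersection subschemes of length $n$ in $\bA^N$ together with a trivialization of the conormal bundle. Let $Z\to H$ be the universal family. For smooth quasi-projective $Y$, let
\[
H(Y)=H_{N,n}(Y):=R_{Z/H}(Y\times Z)
\]
be the Weil restriction. It parametrizes the same data together with a morphism from the subscheme to $Y$.

The schemes $H$ and $H(Y)$ are smooth and quasi-projective, and the locus $H^\circ\subset H$ over which $Z$ is \'etale is dense; see \cite[\S5.1]{EHKSY} and \cite[\S2]{BE}. Ordering the points gives an $\fS_n$-torsor $\widetilde H\to H^\circ$, where $\widetilde H$ is open in $(\bA^N\times \mathrm{GL}_N)^n$. We have
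\[
H(Y)\times_H\widetilde H=Y^n\times\widetilde H.
\]
The morphism $H(\pi_0(Y))\to H$ is \'etale, and $H(Y)\to H(\pi_0(Y))$ is smooth. The geometric fibers of the latter are iterated affine space bundles over products of geometric components of $Y$, so they are nonempty and connected.
\end{none}

\begin{prop}\label{hilbeq}
If $Y\to Y'$ is a Picard equivalence of smooth quasi-projective schemes, then so is $H(Y)\to H(Y')$.
\end{prop}
\begin{proof}
By Lemma \ref{piceq}(1) we have $\pi_0(Y)=\pi_0(Y')$. Lemma \ref{piceq}(3) with $B=H(\pi_0(Y))$ lets us restrict to $H^\circ$, and Lemma \ref{piceq}(2) lets us pull back to $\widetilde H$. The morphism then becomes the Picard equivalence $Y^n\times\widetilde H\to Y'^n\times\widetilde H$.
\end{proof}

\begin{none}\label{torsor}
Call an abelian variety $A$ \emph{NS-split} if $\Pic(A_\kb)\to\NS(A_\kb)$ has a Galois equivariant additive section $\rho$. In this case, the rigidified line bundles in the image of $\rho$ define a torsor over $A_\kb$ under the torus with character lattice $\NS(A_\kb)$. Being rigidified, it descends to a pointed torsor $\widetilde A\to A$ over $k$.

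Let $G$ be an extension of an NS-split abelian variety $A$ by a torus $T$, and set $\widetilde G:=G\times_A\widetilde A$. This is a pointed, smooth, quasi-projective, geometrically connected variety. The universal family is a finite correspondence from $H(\widetilde G)$ to $\widetilde G$. Using the transfers of $G$, we obtain a morphism $H(\widetilde G)\to G$. On $\widetilde G^n\times\widetilde H$ it is the sum of the $n$ projections to $G$.
\end{none}

\begin{prop}\label{sum}
In the situation of \ref{torsor}, the following hold.
\begin{enumerate}
\item $\NS(\widetilde G)=0$, and $\RPic^0(G)\to\RPic(\widetilde G)$ is an isomorphism.
\item For $n\geq3$, the morphism $H(\widetilde G)\to H\times G$ is a Picard equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{HS} we may assume $k=\kb$. For a torsor $V'\to V$ under a torus $S$, with $V$ smooth and connected, there is an exact sequence
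\[
0\to\cO^*(V)\to\cO^*(V')\to\widehat S\to\Pic(V)\to\Pic(V')\to0.
\]
Let $U$ be smooth and connected. Let $L$ and $Q$ be the kernel and cokernel of the map $\widehat T\to A^\vee(k)\subset A^\vee(U)$ that classifies $G$. The theorem of the cube gives
\[
\Pic(A^n\times U)=\Pic(U)\oplus\bigl(A^\vee(U)\oplus\rho\NS(A)\bigr)^n\oplus\bigoplus_{i<j}\Hom(A,A^\vee).
\]
Applying the exact sequence to $G\to A$ and $\widetilde G^n\to A^n$, and using the base points, we get
\begin{align*}
\cO^*(G\times U)&=\cO^*(U)\oplus L,&\Pic(G\times U)&=\Pic(U)\oplus Q\oplus\rho\NS(A),\\
\cO^*(\widetilde G^n\times U)&=\cO^*(U)\oplus L^n,&\Pic(\widetilde G^n\times U)&=\Pic(U)\oplus Q^n\oplus\bigoplus_{i<j}\Hom(A,A^\vee).
\end{align*}
The case $n=1$ proves (1).

Pullback along the sum $\widetilde G^n\to G$ is the diagonal on $L$ and on $Q$. It sends $\mathcal L\in\rho\NS(A)$ to $(\phi_{\mathcal L})_{i<j}$, because $\mathcal L$ is trivial on $\widetilde G$. The $\fS_n$-invariants of $\bigoplus_{i<j}\Hom(A,A^\vee)$ are the symmetric homomorphisms, embedded diagonally. Hence
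\begin{equation}\label{inv}
\Pic(G\times U)\xrightarrow{\ \sim\ }\Pic(\widetilde G^n\times U)^{\fS_n}.
\end{equation}

By Lemma \ref{piceq}(3), it suffices to prove (2) over $H^\circ$. We compare the sequences \eqref{HS} for the free actions of $\fS_n$ on $G\times U\times\widetilde H$ and $\widetilde G^n\times U\times\widetilde H$. Since $\widetilde H$ is a nonempty open subset of an affine space, replacing $U$ by $U\times\widetilde H$ changes neither $\Pic(U)$ nor $Q$. Thus \eqref{inv} gives an isomorphism on the third terms.

On units, the map is the direct sum of the identity of $\cO^*(U\times\widetilde H)$ and the diagonal $L\to L^n$. By Shapiro's lemma, the diagonal induces the restriction
\[
H^i(\fS_n,L)\to H^i(\fS_{n-1},L).
\]
Here $L$ is a lattice with trivial action. The restriction is bijective for $i=0$, and both sides vanish for $i=1$. It is injective for $i=2$, because $H^2(-,L)=\Hom(-,L\otimes\mathbf{Q}/\bZ)$ and $\fS_{n-1}$ contains a transposition. The five lemma finishes the proof.
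\end{proof}

\section{Forgetting transfers}

\begin{none}
Let $\cS$ be the category of motivic $S^1$-spectra over $k$, and let $\mathrm{SH}(k)$ be its stabilization with respect to $\bT:=\bA^1/(\bA^1-0)$. We omit $\Sigma^\infty$ when viewing a pointed space in $\cS$. There are adjunctions
\[
\gamma^*\colon\cS\rightleftarrows\DM(k):\gamma_*,\qquad \sigma^\infty\colon\cS\rightleftarrows\mathrm{SH}(k):\omega^\infty.
\]
All four functors preserve colimits, and $\gamma_*$ is conservative. Put $\omega:=\omega^\infty\sigma^\infty$, and let $H\bZ$ be the motivic Eilenberg-MacLane spectrum. By cancellation \cite{Voe}, applying $\omega^\infty$ to the spectrum underlying the stable motive of $E\in\cS$ gives $\gamma_*\gamma^*E$. Thus we have natural morphisms
\[
\omega(E)\to\omega^\infty(H\bZ\wedge\sigma^\infty E)\to\gamma_*\gamma^*E.
\]
\end{none}

The next proposition follows from \cite{RO} in characteristic zero, and from \cite{HKO} after inverting the characteristic; see \cite{Zha} for general bases. We need it integrally, so we give a direct proof, modeled on Segal's scanning map in topology.

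\begin{prop}\label{scan}
The morphism $\omega^\infty(H\bZ\wedge\sigma^\infty E)\to\gamma_*\gamma^*E$ is an isomorphism for every $E\in\cS$.
\end{prop}
\begin{proof}
Both sides preserve colimits, so we may assume $E=X_+$ with $X$ smooth and affine. We work with pointed Nisnevich sheaves of sets. Put
\[
\bE_n(X):=\bZ^{tr}(X\times\bA^n)/\bZ^{tr}(X\times(\bA^n-0)).
\]
With the bonding maps that append a coordinate, these form the $\bT$-spectrum $\bE(X)$ underlying the stable motive of $X$, and $\bE:=\bE(\Spec k)$ is $H\bZ$; see \cite{RO}. We must show that the assembly map $a\colon X_+\wedge\bE\to\bE(X)$ is a stable equivalence.

Choose a closed embedding $X\subset\bA^N$. A splitting of the normal sequence gives a morphism from the normal bundle to $\bA^N$ that is \'etale along the zero section. After shrinking, we obtain an \'etale morphism $X'\to\bA^N$ that is an isomorphism over $X$, together with a retraction $r\colon X'\to X$.

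Put $P:=\bP^N/\bP^{N-1}$, which maps to $\bT^{\wedge N}$ by a motivic equivalence. Let $\bE'(X)$ and $\bE'$ be the spectra with $n$-th terms $\bE_{N+n}(X)$ and $\bE_{N+n}$. We write a finite correspondence from $U$ to $X\times\bA^n$ as $W=\sum(z,w)$, and we describe its pushforwards by formulas in $z$ and $w$. The map
\[
\lambda_X\colon P\wedge\bE(X)\to\bE'(X),\qquad (t,W)\mapsto\textstyle\sum(z,t,w),
\]
is a stable equivalence, by the projection formula for the invertible object $\bT^{\wedge N}$.

We use two homotopies with parameter $\tau\in\bA^1$. The first is
\[
c_\tau(t,W):=\textstyle\sum(z,t-\tau z,w).
\]
This section of $\bE_{N+n}(X)$ over $\bA^1\times\bA^N\times U$ vanishes outside a closed subset that is finite over $\bA^1\times U$. Hence it extends by zero to $t\in\bP^N$, and it gives a homotopy from $\lambda_X$ to $c_1$. The second is
\[
\theta_\tau(z,v):=(r(z+\tau v),v).
\]
It is defined on the pullback of $X'$ along $(\tau,z,v)\mapsto z+\tau v$, which is a Nisnevich neighborhood of $\{v=0\}$ in $\bA^1\times X\times\bA^N$. By excision, it gives a homotopy of self-maps of $X_+\wedge\bT^{\wedge N}$, and also of $\bE'(X)$, with $\theta_0=\id$.

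Now put
\[
s(t,W):=r(t)\wedge\textstyle\sum(t-z,w).
\]
This is a section of $X_+\wedge\bE_{N+n}$ over $X'\times U$. It equals the base point outside the image $C\subset X\times U$ of the support of $W$. Since $C$ is finite over $U$, it is closed in $\bP^N\times U$, and $X'\times U$ is a Nisnevich neighborhood of it. So the section extends by the base point to $\bP^N\times U$. The result is natural in $U$ and depends only on the class of $W$ in $\bE_n(X)$.

All these maps leave $w$ unchanged, so they commute with the bonding maps. We obtain maps of spectra
\[
P\wedge X_+\wedge\bE\xrightarrow{P\wedge a}P\wedge\bE(X)\xrightarrow{\ s\ }X_+\wedge\bE'\xrightarrow{\ a\ }\bE'(X).
\]
The composite of the last two is $\theta_1c_1$, which is homotopic to $\lambda_X$. The composite of the first two is induced by the map $P\wedge X_+\to X_+\wedge\bT^{\wedge N}$ sending $(t,x)$ to $\theta_1(x,t-x)$. The same two homotopies deform this map to $(t,x)\mapsto(x,t)$, so that composite is homotopic to $X_+\wedge\lambda_{\Spec k}$. Both composites are stable equivalences, hence so are all three maps. We conclude because $P$ is invertible.
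\end{proof}

\begin{none}\label{facts}
For a presheaf $F$ of $E_\infty$-monoids, let $B^\infty F\in\cS$ be the object defined by its sectionwise group completion. For smooth quasi-projective $Y$, let $h^\fr(Y)$ be the presheaf of tangentially framed correspondences to $Y$. It is a presheaf of $E_\infty$-monoids, graded by degree on connected schemes, and its part of degree $0$ is contractible. We use the following results, in which all equivalences are natural in $Y$.
\begin{enumerate}
\item[(a)] $\omega(Y_+)\simeq B^\infty h^\fr(Y)$ \cite[\S3.5]{EHKSY}.
\item[(b)] The forgetful map from $\colim_NH_{N,n}(Y)$ to the degree $n$ part of $h^\fr(Y)$ is a motivic equivalence \cite[\S\S2.3, 5.1]{EHKSY}.
\item[(c)] The morphism $\omega(Y_+)\to\gamma_*M(Y)$ is induced by sending a framed correspondence to its cycle \cite[\S5.3]{EHKSY}.
\item[(d)] $H\bZ$ is the zero slice of the sphere \cite[Theorem 10.5.1]{Lev}. In particular, the cone of its unit lies in the localizing subcategory generated by the objects $\sigma^\infty(\bT\wedge Y_+)$.
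\end{enumerate}
\end{none}

\begin{df}\label{null}
Let $\cN\subset\cS$ be the localizing subcategory generated by the cones of $f_+$, where $f$ runs over the Picard equivalences of smooth quasi-projective schemes. It is a tensor ideal, and $D\gamma^*$ vanishes on it. A morphism in $\cS$ is an \emph{$\cN$-equivalence} if its cone lies in $\cN$. A morphism $f$ of presheaves of spaces is called an $\cN$-equivalence if $f_+$ is one.

The $\cN$-equivalences of presheaves of spaces are stable under colimits and finite products. Moreover $B^\infty F=\colim_m\Sigma^{-m}B^mF$, and the iterated bar construction $B^mF$ is naturally a colimit of finite powers of $F$. Hence $B^\infty$ sends morphisms of monoids that are $\cN$-equivalences to $\cN$-equivalences.
\end{df}

\begin{prop}\label{formal}
\leavevmode
\begin{enumerate}
\item The functors $\omega$ and $\gamma_*\gamma^*$ preserve $\cN$.
\item If $E\in\DM(k)$ and $\gamma_*E\in\cN$, then $D(E)=0$.
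\item If $X$ is pointed, smooth, quasi-projective, and geometrically connected, then $\omega(X)\to\gamma_*\gamma^*X$ is an $\cN$-equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $Y\to Y'$ be a Picard equivalence of smooth quasi-projective schemes. By \ref{facts}(b) and Proposition \ref{hilbeq}, the map $h^\fr(Y)\to h^\fr(Y')$ is an $\cN$-equivalence. By \ref{facts}(a), so is $\omega(Y_+)\to\omega(Y'_+)$. Thus $\omega$ preserves $\cN$. By Proposition \ref{scan} and \ref{facts}(d), the object $\gamma_*\gamma^*E$ lies in the localizing subcategory generated by the objects $\omega(Y_+\wedge E)$. Thus $\gamma_*\gamma^*$ preserves $\cN$ as well.

(2) Since $\gamma_*$ is conservative and preserves colimits, $E$ is the colimit of its bar resolution. The terms $\gamma^*(\gamma_*\gamma^*)^m\gamma_*E$ of this resolution lie in $\gamma^*\cN$ by (1), so $D$ kills them.

(3) By Proposition \ref{scan} and \ref{facts}(d), the cone lies in the localizing subcategory generated by the objects $\omega(\bT\wedge Y_+\wedge X)$. By (1) it suffices to show that $\bT\wedge X\in\cN$, that is, that $\bT\wedge X_+\to\bT$ is an $\cN$-equivalence.

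This last assertion is birationally invariant. Indeed, if $C\subset X$ is closed and nowhere dense, then $\bT\wedge X/(X-C)$ is the cone of the inclusion of the complement of $0\times C$ in $\bA^1\times X$. That inclusion is a Picard equivalence, since $0\times C$ has codimension at least $2$.

We may therefore assume that $X$ is the smooth locus of a geometrically integral hypersurface $\{f=0\}\subset\bA^m$. Let $V\subset\bA^m$ be the complement of its singular locus. Both $f\colon V\to\bA^1$ and $f\colon V-X\to\bA^1-0$ are Picard equivalences. Hence $V/(V-X)\to\bT$ is an $\cN$-equivalence. By homotopy purity, with the normal bundle trivialized by $df$, this is the morphism $\bT\wedge X_+\to\bT$.
\end{proof}

\section{Motivic duals of semi-abelian varieties}

\begin{thm}\label{dual}
Let $G$ be an extension of an NS-split abelian variety by a torus. Then the dual of $M(G)\to\bZ\oplus G$ factors through an isomorphism
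\[
D(\bZ\oplus G)\xrightarrow{\ \sim\ }\RPic^0(G).
\]
In particular, $D(A)\simeq A^\vee$ for every NS-split abelian variety $A$.
\end{thm}
\begin{proof}
The structure morphism of $\widetilde G$ and the transfers of $G$ give a morphism of monoids
\[
F:=h^\fr(\widetilde G)\to F':=h^\fr(\Spec k)\times G.
\]
On connected schemes, let $F_0\subset F$ and $F'_0\subset F'$ consist of the neutral component and all components of degree at least $3$. By \ref{facts}(b) and Proposition \ref{sum}(2), the map $F_0\to F'_0$ is an $\cN$-equivalence.

Adding three copies of the base point carries $F$ into $F_0$ and $F'$ into $F'_0$. The homology of a group completion is the localization of the homology of the monoid at $\pi_0$. Therefore $B^\infty F_0\simeq B^\infty F$ and $B^\infty F'_0\simeq B^\infty F'$. It follows that
\[
\omega(\widetilde G_+)\to\omega(S^0)\oplus\gamma_*G
\]
is an $\cN$-equivalence. Splitting off $\omega(S^0)$, we find that $\omega(\widetilde G)\to\gamma_*G$ is an $\cN$-equivalence. By \ref{facts}(c) it factors through $\gamma_*\gamma^*\widetilde G$. Proposition \ref{formal}(3) now shows that $\gamma_*$ sends the cone of $M(\widetilde G)\to\bZ\oplus G$ into $\cN$. By Proposition \ref{formal}(2), the composite
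\[
D(\bZ\oplus G)\to\RPic(G)\to\RPic(\widetilde G)
\]
is an isomorphism.

Every morphism $\RPic(\widetilde G)\to\NS(G)$ is zero. Indeed, it factors through $h_0$ and is determined by the induced map $\Pic(\widetilde G_\kb)\to\NS(G_\kb)$. This map is constant on connected families, and every line bundle on $\widetilde G_\kb$ is algebraically trivial. Thus the first arrow above factors through $\RPic^0(G)$, and Proposition \ref{sum}(1) shows that the factorization is an isomorphism. The last assertion follows from $\RPic^0(A)=\bG_m[1]\oplus A^\vee$.
\end{proof}

\begin{none}
Call $E\in\DM(k)$ \emph{reflexive} if $E\to DDE$ is an isomorphism. The reflexive objects form a thick subcategory stable under $D$. It contains $\bZ$ by cancellation, hence the dualizable objects $M(\Spec K)$ for $K/k$ finite, hence all quasi-trivial tori.
\end{none}

\begin{df}
Let $X\in Sm/k$ be geometrically connected, and write $\Alb^0(X)$ as an extension of an abelian variety $A$ by a torus $T$. We call $X$ \emph{good} if
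\begin{enumerate}
\item[(i)] $\Alb^1(X)$ has a rational point,
\item[(ii)] $A$ and $A^\vee$ are NS-split,
\item[(iii)] $T$ is reflexive, and $\Alb^0(X)\to A$ is an epimorphism of Nisnevich sheaves.
\end{enumerate}
A general $X\in Sm/k$ is good if each connected component is good over its field of constants.
\end{df}

Every $X$ becomes good over a finite Galois extension. It suffices that each geometric component acquires a rational point, that the tori split, and that the N\'eron-Severi groups in (ii) are generated by line bundles defined over the extension.

\begin{prop}\label{good}
If $X$ is good, then there is an isomorphism $\Alb(X)\simeq\cA(X)$ compatible with the morphisms $M(X)\to\Alb(X)$ and $M(X)\to DDM(X)\to\cA(X)$.
\end{prop}
\begin{proof}
We may assume that $X$ is connected, with field of constants $k'$. The pushforward $\DM(k')\to\DM(k)$ is $t$-exact and is both left and right adjoint to base change. It commutes with $D$, and it carries $M(X)$, $\NS(X)$, and $\Alb(X)$ over $k'$ to the same objects over $k$. So we may assume that $X$ is geometrically connected.

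By (i), we have $\Alb(X)=\bZ\oplus G$ with $G=\Alb^0(X)\simeq\Alb^1(X)$. By Theorem \ref{dual} and Proposition \ref{weil}, the morphism $D\Alb(X)\to\RPic(X)$ factors through an isomorphism onto $\RPic^0(X)$. Hence $\cA(X)\simeq DD\Alb(X)$, compatibly with the morphisms from $M(X)$.

It remains to show that $\Alb(X)$ is reflexive. By (iii), it suffices to treat $A$. By (ii) and Theorem \ref{dual}, we have $A\simeq D(A^\vee)$ and $DDA\simeq A$. For any $E$, the morphism $DE\to DDDE$ is a split monomorphism. Thus $A\to DDA$ is a split monomorphism between abelian varieties of the same dimension, and so it is an isomorphism.
\end{proof}

\begin{lem}\label{embed}
Let $F$ be a finite Galois module and $B$ an abelian variety over $k$.
\begin{enumerate}
\item There is an abelian variety $C$ over $k$ with $\Hom(B_\kb,C_\kb)=0$ and an equivariant embedding $F\subset C(\kb)$.
\item If $H^1(k,A)=0$ for all abelian varieties $A$, then $H^2(k,F)=0$. Hence in this case $\mathrm{cd}(k)\leq1$.
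\end{enumerate}
\end{lem}
\begin{proof}
(1) Over $\kb$ there are infinitely many isogeny classes of elliptic curves that are not supersingular. Choose such a curve $E$ that is not an isogeny factor of $B_\kb$. Then none of its Galois conjugates is an isogeny factor either. Embed the abstract group $F$ in some $E^r(\kb)$. Choose a finite extension $k'/k$ over which $E$ is defined and the embedding is equivariant. Take $C:=R_{k'/k}E^r$.

(2) Given $\alpha\in H^2(k,F)$, enlarge $k'$ so that it kills $\alpha$. By Shapiro's lemma, $\alpha$ maps to zero in $H^2(k,C)$. So $\alpha$ comes from $H^1(k,C/F)=0$.
\end{proof}

\begin{prop}\label{allgood}
If $k$ satisfies condition {\rm(1)} of Theorem \ref{main}, then every $X\in Sm/k$ is good.
\end{prop}
\begin{proof}
The condition passes to finite extensions by Weil restriction, so we may assume that $X$ is geometrically connected. Put $G:=\Alb^0(X)$. For a Galois lattice $L$ and an abelian variety $B$, the group $\Hom(L,B(\kb))$ is the group of points of an abelian variety over $k$. Thus
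\begin{equation}\label{extvan}
\Ext^1_{\Gal(\kb/k)}(L,B(\kb))=0.
\end{equation}
Taking for $L$ the geometric N\'eron-Severi group of $B^\vee$, we see that all abelian varieties are NS-split. This proves (ii).

Choose a flasque resolution $0\to S\to P\to T\to0$, with $P$ quasi-trivial and $S$ flasque \cite{CTS}. All finite quotients of $\Gal(\kb/k)$ have cyclic Sylow subgroups. By the theorem of Endo and Miyata (\cite{EM}, see also \cite[Proposition 2]{CTS}), a flasque lattice for such a group is a direct summand of a permutation lattice. So $S$ is a direct factor of a quasi-trivial torus. Torsors under $S$ and $P$ are therefore Nisnevich locally trivial. In particular, the resolution is exact as a sequence of Nisnevich sheaves, and $T$ is reflexive.

The extension $G$ is classified by an equivariant homomorphism $\widehat T\to A^\vee(\kb)$. By \eqref{extvan} with $L=\widehat S$, this homomorphism extends to $\widehat P$. Hence $G$ is a pushout of an extension of $A$ by $P$, and $G\to A$ is a Nisnevich epimorphism. This proves (iii).

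Finally, Lemma \ref{embed}(2) shows that the Brauer groups of all finite extensions of $k$ vanish \cite[II, \S3]{Ser}. Thus $H^1(k,T)\subset H^2(k,S)=0$. Since also $H^1(k,A)=0$, we get $H^1(k,G)=0$. This proves (i).
\end{proof}

\section{Independent Brauer classes}

We write $[n]:=\{1,\dots,n\}$ and $\Br:=H^2_{\acute et}(-,\bG_m)$. The Brauer group of a smooth connected scheme injects into that of its function field. On a smooth quasi-projective scheme, every Brauer class comes from a Severi-Brauer scheme, by a theorem of Gabber. See \cite[Chapters 3, 4]{CTSk} for both facts.

\begin{df}
An \emph{independent family of size $n$} over $k$ consists of a prime $\ell$ and, for each $j\in[n]$,
\begin{itemize}
\item a pointed, smooth, quasi-projective, geometrically connected variety $Y_j$,
\item a class $\beta_j\in\Br(Y_j)$ that is killed by $\ell$ and trivial at the base point,
\item a nonempty scheme $E_j\in Sm/k$.
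\end{itemize}
For every $I\subset[n]$ we require that $E_I:=\prod_{i\in I}E_i$ is connected, and that $\beta_j$ vanishes on $Y_j\times E_I$ if and only if $j\in I$.
\end{df}

\begin{prop}\label{koszul}
Suppose that there is an independent family of size $n\geq3$ over a finite extension of $k$. Then there are $X,X'\in Sm/k$ and $i,i'\leq4-n$ such that
\[
h_i(DDM(X))\neq0\quad\text{and}\quad h_{i'}(D\NS(X'))\neq0.
\]
\end{prop}
\begin{proof}
A smooth scheme $V$ over a finite extension $k'$ is open and closed in $V\times_kk'$. So we may assume that the family is defined over $k$.

\emph{Step 1: sheaves attached to Severi-Brauer schemes.}
Put $Y:=\prod_jY_j$. For $a\in\bZ^n$ put $\beta_a:=\sum_ja_j\beta_j\in\Br(Y)$. For a subgroup $\Gamma\subset\bZ^n$ and connected $U\in Sm/k$, put
\[
\Gamma^\beta(U):=\{a\in\Gamma:\ \beta_a\text{ vanishes on }Y\times U\}.
\]
Choose a basis of $\Gamma$. For each basis element $a$, choose a Severi-Brauer scheme over $Y$ of positive relative dimension with class $\beta_a$. Let $X_\Gamma$ be the fiber product of these schemes over $Y$. Then $X_\Gamma\times U$ and $Y\times U$ have the same units, and the Leray spectral sequence gives an exact sequence
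\[
0\to\Pic(Y\times U)\to\Pic(X_\Gamma\times U)\to\Gamma\to\Br(Y\times U).
\]
The middle arrow is the multidegree on the fibers. The last arrow is $a\mapsto\beta_a$ up to sign \cite[V.4.8]{Gir}. Thus $\Gamma^\beta$ is a birational subsheaf with transfers of the constant sheaf $\Gamma$, and we have a distinguished triangle
\begin{equation}\label{SB1}
\RPic(Y)\to\RPic(X_\Gamma)\to\Gamma^\beta\to\RPic(Y)[1].
\end{equation}
A connected family of line bundles on $X_{\Gamma,\kb}$ that contains the trivial bundle has multidegree zero, so it comes from $Y_\kb$. Hence we also have an exact sequence
\begin{equation}\label{SB2}
0\to\NS(Y)\to\NS(X_\Gamma)\to\Gamma^\beta\to0.
\end{equation}

\emph{Step 2: a Koszul complex.}
Let $\cI_j\subset\bZ$ be the sheaf attached in this way to the $j$-th coordinate axis of $\bZ^n$. Then $\cI_j(U)=\bZ$ if $\beta_j$ vanishes on $Y_j\times U$, and $\cI_j(U)=\ell\bZ$ otherwise. Restricting to the factors of $Y$ through the base points shows that $\Gamma^\beta=\Gamma\cap\prod_j\cI_j$. For $J\subset[n]$ put $\cI_J:=\bigcap_{j\in J}\cI_j$, with $\cI_\emptyset=\bZ$.

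The sheaves $K_q:=\bigoplus_{|J|=q}\cI_J$ form a subcomplex of the augmented chain complex $C$ of the simplex with vertex set $[n]$. For connected $U$, the complex $K(U)$ contains the acyclic complex $\ell C$. The quotient is the augmented chain complex, with coefficients in $\bZ/\ell$, of the simplex with vertex set $\{j:\cI_j(U)=\bZ\}$. Hence $K$ is exact in degrees $q\geq1$.

Now take $\Gamma:=\{a:\sum_ja_j=0\}$ and $\Delta:=\bZ\cdot(1,\dots,1)$. Then $\cK:=\ker(K_1\to K_0)$ equals $\Gamma^\beta$, and $K_n\simeq\Delta^\beta$. The exact sequence
\[
0\to K_n\to K_{n-1}\to\cdots\to K_2\to\cK\to0
\]
defines a morphism $\xi\colon\cK\to K_n[n-2]$ in $\DM(k)$, with fiber $[K_{n-1}\to\cdots\to K_2]$.

We claim that $\xi\neq0$. For $F\in\DM(k)$, let $\Phi(F)$ be the total cofiber of the cube $I\mapsto R\Gamma_{Nis}(E_I,F)$. This is an exact functor. The sheaf $\cI_J$ has no higher cohomology, and $\cI_J(E_I)$ is $\bZ$ if $J\subset I$ and $\ell\bZ$ otherwise. If $J\neq[n]$, the cube is constant in any direction $j\notin J$, so $\Phi(\cI_J)=0$. On the other hand $\Phi(\cI_{[n]})=\bZ/\ell$. Thus $\Phi(\xi)$ is an isomorphism between nonzero objects, which proves the claim.

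\emph{Step 3: negative homology.}
By \eqref{SB1} for $\Delta$, there are $V\in\{X_\Delta,Y\}$ and $m\geq n-2$ with
\[
H^m_{Nis}(V,D\cK)=\Hom(\cK,\RPic(V)[m])\neq0.
\]
Since $\uHom(\bG_m^{\otimes2},\bG_m)=0$, we have $\uHom(\bG_m^{\otimes2},D\cK)=0$. The functor $\uHom(\bG_m,-)$ is $t$-exact and induces the contraction on sheaves. So the second contractions of the sheaves $h_i(D\cK)$ vanish. By the Gersten resolution \cite[Lecture 24]{MVW}, these sheaves have no cohomology in degrees at least $2$. The hypercohomology spectral sequence then gives $h_i(D\cK)\neq0$ for some $i\leq1-m\leq3-n$.

Finally, apply $D$ to \eqref{SB1} and \eqref{SB2} for $\Gamma$. The long exact homology sequences show that $X$ and $X'$ can be taken from $\{X_\Gamma,Y\}$.
\end{proof}

\begin{prop}\label{WC}
If $H^1(k,B)\neq0$ for some abelian variety $B$, then there are independent families of every size over $k$.
\end{prop}
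\begin{proof}
Choose $E\in H^1(k,B)$ of prime order $\ell$. Put $F:=B[\ell](\kb)$ and $F_2:=B[\ell^2](\kb)$, viewed as \'etale subgroups of $B$. Applying Lemma \ref{embed}(1) repeatedly, we find embeddings $\iota_j\colon F_2\to C_j$ such that no two of $B,C_1,\dots,C_n$ have a common geometric isogeny factor. Put
\[
A_j:=(B\times C_j)/\{(b,\iota_jb):b\in F\},\qquad \pi_j\colon A_j\to B,\quad(b,c)\mapsto\ell b.
\]
The graph of $\iota_j$ gives a homomorphism $F\simeq F_2/F\to A_j$ that lifts the inclusion $F\subset B$ along $\pi_j$. Since $B(\kb)$ is divisible, $E$ comes from $H^1(k,F)$. Thus there is a torsor $E_j$ under $A_j$ with
\[
\ell E_j=0\quad\text{and}\quad\pi_jE_j=E.
\]
The morphism $B\to A_j$ is a closed immersion with quotient $C_j/\iota_jF$, and $\pi_j$ restricts to multiplication by $\ell$ on $B$. Hence for every abelian variety $B'$ with $\Hom(B',C_j)=0$ we have
\begin{equation}\label{div}
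\pi_j\circ\Hom(B',A_j)\subset\ell\Hom(B',B).
\end{equation}

Put $Y_j:=A_j^\vee$. For an extension $L/k$ with separable closure $L^s$, the Hochschild-Serre spectral sequence identifies $H^1(L,\Pic(Y_{j,L^s}))$ with the group of classes in $\Br(Y_{j,L})$ that vanish over $L^s$ and at the origin. Consider the exact sequence
\[
0\to A_j(L^s)\to\Pic(Y_{j,L^s})\to\NS(Y_{j,\kb})\to0,
\]
and write $\partial$ for its connecting homomorphism. Taking $L=k$, let $\beta_j\in\Br(Y_j)$ be the image of $E_j$. If $j\in I$, then $E_j$ has a point over $k(E_I)$, so $\beta_j$ vanishes on $Y_j\times E_I$.

Suppose that $j\notin I$ and that $\beta_j$ vanishes over $L:=k(E_I)$. Since $E_I$ is geometrically connected, there is a $\Gal(\kb/k)$-invariant class $\lambda\in\NS(Y_{j,\kb})$ such that the torsor $E_j-\partial\lambda$ has an $L$-point. This point extends to a morphism from $E_I$ to the torsor. By rigidity, the morphism is equivariant for a homomorphism $(f_i)\colon\prod_{i\in I}A_i\to A_j$. Thus
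\[
E_j-\partial\lambda=\sum_{i\in I}f_iE_i\quad\text{in }H^1(k,A_j).
\]
By \eqref{div}, $\pi_j$ kills the right side. View $\lambda$ as a symmetric homomorphism $A_j^\vee\to A_j$. Then
\[
E=\pi_j\partial\lambda=\partial(\pi_j\lambda\pi_j^\vee),
\]
where the last $\partial$ is the connecting homomorphism for $B^\vee$. By \eqref{div} again, $\pi_j\lambda\pi_j^\vee=\ell\mu$ for a symmetric homomorphism $\mu\colon B^\vee\to B$ over $k$. So $E=\ell\,\partial\mu$.

As in \cite[\S4]{PS}, we have $2\,\partial\mu=0$, because $2\mu$ is the class of the pullback of the Poincar\'e bundle along $(\id,\mu)$. Hence $E=0$ if $\ell=2$, and $2E=0$ if $\ell$ is odd. Either conclusion contradicts the choice of $E$.
\end{proof}

\begin{prop}\label{families}
If $k$ does not satisfy condition {\rm(1)} of Theorem \ref{main}, then for every $n$ there is an independent family of size $n$ over a finite extension of $k$.
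\end{prop}
\begin{proof}
By Proposition \ref{WC}, we may assume that $H^1(k,A)=0$ for all abelian varieties $A$. Then, for some $\ell$, a Sylow $\ell$-subgroup of $\Gal(\kb/k)$ is not procyclic. By Lemma \ref{embed}(2) and \cite[I, \S4]{Ser}, it is a free pro-$\ell$ group of rank at least $2$. So it has open subgroups of arbitrarily large rank. Hence there is a finite extension $k'/k$ with linearly independent characters $\chi_1,\dots,\chi_n\in H^1(k',\bZ/\ell)$.

Work over $k'$. Let $Y_j:=\bG_m$ with coordinate $t$, let $\beta_j$ be the class of the cyclic algebra $(\chi_j,t)$, and let $E_j$ be the spectrum of the cyclic extension defined by $\chi_j$. By linear independence, $E_I$ is the spectrum of a field $L$, and $L$ kills $\chi_j$ exactly when $j\in I$. If $L$ does not kill $\chi_j$, then every norm from the corresponding extension of $L(t)$ has $t$-adic valuation divisible by $\ell$. So $t$ is not a norm, and $\beta_j$ does not vanish over $L$. Thus the family is independent.
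\end{proof}

\section{The derived Albanese}

\begin{none}\label{generalproof}
\emph{Proof of Theorem \ref{general}.}
The triangle is the dual of \eqref{pic0}. Choose a finite Galois extension $k'/k$, with group $\Pi$, such that $X_{k'}$ is good. Consider the presheaf of spaces
\[
F(U):=\Map(M(U),\cA(X))=\Map(\RPic^0(X),\RPic(U)).
\]
For $W\in Sm/k$, the space $\Map(M(W),\RPic(U))$ is the groupoid of line bundles on $W\times U$, which satisfies Galois descent in $U$. The connective object $\RPic^0(X)$ is built from the objects $M(W)$ by colimits. Therefore $F(U)\simeq F(U_{k'})^{h\Pi}$.

By Proposition \ref{good}, the restriction of $F$ to $Sm/k'$ is isomorphic to $\Alb(X_{k'})$. In particular $F$ is discrete, and it is the sheaf $\tau_{\geq0}\cA(X)$. The isomorphism over $k'$ is compatible with the morphisms from $X_{k'}$. By the universal property of the Albanese scheme, this compatibility determines it uniquely. So it commutes with $\Pi$ and descends to an isomorphism $\Alb(X)\simeq\tau_{\geq0}\cA(X)$. It respects transfers because it does so over $k'$. The same uniqueness shows that it is functorial in $X$.

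Since $\NS(X_\kb)$ is finitely generated, removing finitely many divisors gives a dense open $U\subset X$ with $\NS(U_\kb)=0$. Then $DDM(U)=\cA(U)$, and Lemma \ref{open} gives
\begin{equation}\label{negative}
h_i(DDM(X))\simeq h_i(\cA(U))\qquad\text{for }i<0.
\end{equation}
By Proposition \ref{good}, the last assertion of the theorem holds for any finite extension over which both $X$ and $U$ are good. \qed
\end{none}

\begin{none}\label{mainproof}
\emph{Proof of Theorem \ref{main}.}
Assume (1). By Propositions \ref{allgood} and \ref{good}, the motive $\cA(X)$ is connective for every $X$. Hence \eqref{negative} gives (3), and the triangle of Theorem \ref{general} becomes a functorial triangle \eqref{triangle}. This gives (2). Clearly (3) implies (4).

Assume that (1) fails. By Propositions \ref{families} and \ref{koszul}, the motives $DDM(X)$ have nonzero homology in arbitrarily negative degrees as $X$ varies, and so do the motives $D\NS(X)$. The first statement shows that (4) fails. A triangle \eqref{triangle} would force $h_i(D\NS(X))=0$ for $i<-1$, because $\LAlb(X)$ and $\Alb(X)$ are connective. So the second statement shows that (2) fails. \qed
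\end{none}

\begin{rmk}\label{imperfect}
Condition (2) makes sense over an imperfect field $k$ of characteristic $p$, using the $t$-structure generated by the motives $M(U)$. It never holds there. Let $X$ be the complement in $\bP^1$ of a purely inseparable point of degree $p$. Then $X_\kb\simeq\bA^1$, so $\NS(X)=0$ and $\Alb(X)=\bZ$. But $\RPic(X)=\bG_m[1]\oplus\bZ/p$. Hence $\LAlb(X)$ has the nonzero torsion summand $D(\bZ/p)=\bG_m/p$, and it is not isomorphic to $\bZ$.
\end{rmk}

\end{document}
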